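# Zero flux is the least favourable magnetic field at half filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free fermions on the half-filled square lattice have their lowest energy at flux π. We solve the opposite extremal problem: every magnetic field, uniform or not, abelian or not, lowers the bulk free energy, at every temperature. This follows from a sharp determinant inequality that holds bond by bond in finite volume, and also on body-centred lattices of any dimension. On hypercubic lattices the statement fails in dimension four and in all large dimensions, and we find the highest ground state energy up to an additive constant.

*Introduction.—* Hasegawa, Lederer, Rice and Wiegmann [1] observed that a magnetic field can lower the energy of spinless electrons on a lattice, and proposed that the best field carries one flux quantum per particle. Lieb and Loss [2] related the problem to determinants. Lieb [3] then proved, by reflection positivity, that flux π is optimal on the half-filled square lattice; see also [4]. Zhang [5] has recently treated the fillings 1/3, 1/4 and 1/5, and made the half-filled result quantitative.

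These theorems say which field is best. They leave open the other half of the question: Which field is worst? Can any field *raise* the energy of the half-filled band? Computations with uniform fields [1] and the weak field susceptibility [6] suggest that none can. Such a statement would be an orbital, lattice analogue of the paramagnetic conjecture of Hogreve, Schrader and Seiler [7], which in its original setting has a counterexample [8]. We know of no earlier result that covers all fields, nor of a formal statement of the question in print.

The answer depends on the lattice. On the honeycomb lattice zero flux is the best field [3]. We show that on the square and body-centred lattices it is the worst, and that on the four-dimensional hypercubic lattice it is not. Reflection positivity bounds the energy from below, so a different tool is needed. Ours is an inequality for the determinant of a layered matrix.

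*The model.—* Let $\Gamma_d$ be the set of points of $\mathbb Z^d$ whose coordinates all have the same parity. Two points form a bond if every coordinate differs by one. Thus $\Gamma_1$ is a chain, $\Gamma_2$ is the square lattice turned by $45^\circ$, and $\Gamma_3$ is the body-centred cubic lattice. There are $2^{d-1}$ bonds per site.

A *hopping matrix* on a finite set of sites $\Lambda$ is a Hermitian operator $H$ on $\ell^2(\Lambda;\mathbb C^r)$ whose $r\times r$ blocks $H(x,y)$ vanish unless $b=\{x,y\}$ is a bond. We write $h_b$ for either of the two blocks of $b$; only its singular values will enter. A *magnetic field* is a choice of unitary blocks on all bonds. The usual Peierls phases are the case $r=1$, and the zero field is $h_b=1$. No periodicity is assumed.

The lattice is bipartite, so the spectrum of $H$ is symmetric, and half filling corresponds to zero chemical potential. Apart from the constant $-\beta^{-1}r|\Lambda|\log2$, the free energy is

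$$
F_\beta(H)=-\frac1\beta\operatorname{Tr}\log\cosh\frac{\beta H}2,
\qquad F_\infty(H)=-\frac12\operatorname{Tr}|H| .
\tag{1}
$$

$F_\infty$ is the ground state energy. The product formula for $\cosh$ gives

$$
F_\beta(H)=-\frac1\beta\sum_{j\ge0}\operatorname{Tr}\log\Big(1+\frac{H^2}{\omega_j^2}\Big),
\qquad \omega_j=\frac{(2j+1)\pi}\beta .
\tag{2}
$$

Angular brackets will denote the average over independent uniform angles. In zero field the density of states of $\Gamma_d$ is the law of $\varepsilon_d=\prod_{i=1}^d2\cos k_i$, as one sees by counting closed walks. We set

$$
f_\beta=-\frac1\beta\Big\langle\log\cosh\frac{\beta\varepsilon_d}2\Big\rangle,
\qquad
\ell_d(s)=\big\langle\log(1+s^2\varepsilon_d^2)\big\rangle .
\tag{3}
$$

Then $f_\beta$ is the bulk free energy per site in zero field, and $f_\infty=-8/\pi^2$ for the square lattice.

Two elementary properties of $\ell_d$ will be used. The first is the recursion

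$$
\ell_d(s)=\big\langle\ell_{d-1}(2s|\cos\theta|)\big\rangle,\qquad d\ge2 .
\tag{4}
$$

The second is the formula

$$
\ell_1(s)=2\log\lambda,\qquad\text{where }\lambda\ge1,\quad \lambda(\lambda-1)=s^2 .
\tag{5}
$$

It follows from $1+4s^2\cos^2\theta=|\lambda+(\lambda-1)e^{2i\theta}|^2$ and Jensen's formula.

*Layered determinants.—* We write $s_1(A)\ge s_2(A)\ge\cdots$ for the singular values of $A$. Recall Horn's inequality [9]. Let $P,Q$ be square matrices of the same size, and let $\varphi$ be continuous and increasing on $[0,\infty)$, with $v\mapsto\varphi(e^v)$ convex. Then

$$
\sum_j\varphi\big(s_j(PQ)\big)\le\sum_j\varphi\big(s_j(P)\,s_j(Q)\big).
\tag{6}
$$

The function $\ell_1$ qualifies, because $\ell_1(e^v)$ is an average of the convex functions $\log(1+4e^{2v}\cos^2\theta)$.

**Lemma:** *Let $H$ be a Hermitian matrix on $E_1\oplus\dots\oplus E_N$ whose only nonzero blocks are $A_n:E_{n+1}\to E_n$ and their adjoints. Then*

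$$
\operatorname{Tr}\log(1+H^2)\ \ge\ \sum_{n=1}^{N-1}\sum_j\ell_1\big(s_j(A_n)\big).
\tag{7}
$$

For scalar blocks, Eq. (7) is a lower bound on the matching polynomial of a path, in the spirit of the bounds of Schrijver and Gurvits for permanents [10]. Horn's inequality removes the need for the blocks to commute.

**Proof:** Adding zero rows and columns changes neither side, so we may assume that all $E_n$ have the same dimension. Block elimination gives

$$
\det(1+iH)=\prod_{n=1}^N\det R_n,\qquad R_1=1,\qquad R_{n+1}=1+A_n^*R_n^{-1}A_n .
$$

Each $R_n$ is Hermitian and $R_n\ge1$. Let $\rho_{n,1}\ge\rho_{n,2}\ge\dots\ge1$ be its eigenvalues. Then

$$
\operatorname{Tr}\log(1+H^2)=2\log|\det(1+iH)|=2\sum_{n,j}\log\rho_{n,j}.
\tag{8}
$$

Write $A_n=R_n^{1/2}B_n$. Since $B_n^*B_n=R_{n+1}-1$, Eq. (6) gives

$$
\sum_j\ell_1\big(s_j(A_n)\big)\le\sum_j\ell_1\Big(\sqrt{\rho_{n,j}(\rho_{n+1,j}-1)}\Big).
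\tag{9}
$$

We claim that for all $\rho,\rho'\ge1$,

$$
\ell_1\Big(\sqrt{\rho(\rho'-1)}\Big)\le2\log\rho+\log(2\rho'-1)-\log(2\rho-1).
\tag{10}
$$

Put $q=\sqrt{(2\rho'-1)/(2\rho-1)}$. Then $\rho q\ge\rho/\sqrt{2\rho-1}\ge1$, and

$$
\rho q(\rho q-1)-\rho(\rho'-1)=\tfrac12\rho\,(q-1)^2\ge0 .
$$

The function $x(x-1)$ increases on $[1,\infty)$. Hence the number $\lambda$ attached by Eq. (5) to $s^2=\rho(\rho'-1)$ is at most $\rho q$. This is Eq. (10).

Insert Eq. (10) in Eq. (9) and sum over $n$. The last two terms telescope, and $\rho_{1,j}=1$. The right side of Eq. (7) is therefore at most

$$
\sum_j\Big(2\sum_{n<N}\log\rho_{n,j}+\log(2\rho_{N,j}-1)\Big).
$$

Since $2\rho-1\le\rho^2$, this is at most the expression in Eq. (8). ∎

*Paramagnetism.—* We cut the square lattice along its diagonals, as in the chiral gauge used for the Hofstadter model [11]. Two consecutive diagonals span a chain, and a chain encloses no flux. More generally, two consecutive layers of $\Gamma_d$ span a copy of $\Gamma_{d-1}$. The Lemma can therefore be iterated until only single bonds remain.

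**Paramagnetic inequality:** *For every finite $\Lambda\subset\Gamma_d$ and every hopping matrix $H$ on $\Lambda$,*

$$
\operatorname{Tr}\log(1+H^2)\ \ge\ 2^{1-d}\sum_b\sum_j\ell_d\big(s_j(h_b)\big).
\tag{11}
$$

*In particular, if $\Lambda$ contains $B$ bonds, then for every magnetic field and every $0<\beta\le\infty$,*

$$
F_\beta(H)\ \le\ 2^{1-d}\,rB\,f_\beta .
\tag{12}
$$

*Consequently, along any sequence of regions whose surface to volume ratio tends to zero,*

$$
\limsup\frac{F_\beta(H)}{r|\Lambda|}\le f_\beta ,
\tag{13}
$$

*and the zero field attains the bound.*

**Proof:** Divide $\Lambda$ into layers according to the value $n$ of the last coordinate. Every bond joins consecutive layers, so the Lemma applies. For $d=1$ each $A_n$ is the block of a single bond, and Eq. (7) is Eq. (11).

Let $d\ge2$, and assume Eq. (11) for $d-1$. Let $H_n$ be the restriction of $H$ to the layers $n$ and $n+1$. Its nonzero eigenvalues are the nonzero numbers $\pm s_j(A_n)$. By the definition of $\ell_1$, Eq. (7) reads

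$$
\operatorname{Tr}\log(1+H^2)\ge\frac12\sum_n\Big\langle\operatorname{Tr}\log\big(1+4\cos^2\theta\,H_n^2\big)\Big\rangle .
\tag{14}
$$

Delete the last coordinate. The two layers have opposite parities, so this maps their union injectively into $\Gamma_{d-1}$, and it maps bonds to bonds. Thus $2\cos\theta\,H_n$ is a hopping matrix on a subset of $\Gamma_{d-1}$.

Each bond of $\Lambda$ occurs in exactly one $H_n$. By the induction hypothesis, the right side of Eq. (14) is at least

$$
\frac12\,2^{2-d}\sum_b\sum_j\Big\langle\ell_{d-1}\big(2|\cos\theta|\,s_j(h_b)\big)\Big\rangle .
$$

Eq. (4) now gives Eq. (11).

In a magnetic field all $s_j(h_b)$ equal one. Applying Eq. (11) to $H/\omega$ gives

$$
\operatorname{Tr}\log(1+H^2/\omega^2)\ge2^{1-d}\,rB\,\ell_d(1/\omega),\qquad\omega>0 .
\tag{15}
$$

Summing over the frequencies in Eq. (2) proves Eq. (12) for finite $\beta$. The case $\beta=\infty$ follows by taking the limit.

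When the surface to volume ratio tends to zero, $B/|\Lambda|\to2^{d-1}$, which gives Eq. (13). In zero field the normalized moments of $H$ converge to those of $\varepsilon_d$. The spectra are uniformly bounded, so the free energy per state converges to $f_\beta$. ∎

Eq. (11) also covers arbitrary hopping amplitudes. Apply it to $H/\omega$ and use $\int_0^\infty\log(1+x^2/\omega^2)\,d\omega=\pi|x|$. On the square lattice this gives

$$
\operatorname{Tr}|H|\ \ge\ \frac8{\pi^2}\sum_b\operatorname{Tr}|h_b| .
\tag{16}
$$

For example, the sum of the absolute eigenvalues of any subgraph of the square lattice, with any phases on its edges, is at least $8/\pi^2$ per edge. Large squares show that the constant is sharp.

*The gain from flux.—* On the square lattice the maximizer is unique in the bulk. We return here to the usual coordinates on $\mathbb Z^2$. Let $W_p$ be the product of the blocks around a plaquette $p$, and put

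$$
\delta=\sum_{p\subset\Lambda}\big(r-\operatorname{Re}\operatorname{Tr}W_p\big)
=\frac12\sum_{p\subset\Lambda}\|1-W_p\|_2^2 ,
\tag{17}
$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. For $r=1$ this is $\sum_p(1-\cos\Phi_p)$, with $\Phi_p$ the flux through $p$.

**Proposition 1:** *For every $0<\beta\le\infty$ there is $c_\beta>0$ such that, for every rectangle $\Lambda$ and every magnetic field,*

$$
F_\beta(H)\le\tfrac12\,rB\,f_\beta-c_\beta\,\delta .
\tag{18}
$$

*In particular, a periodic field has bulk free energy $f_\beta$ only if $W_p=1$ for every $p$.*

**Proof:** Let $H_0$ be the zero field matrix on $\Lambda$, with the same $r$. Expanding in closed walks $\gamma$ in $\Lambda$, with holonomies $W_\gamma$,

$$
D_n:=\operatorname{Tr}H_0^{2n}-\operatorname{Tr}H^{2n}
=\frac12\sum_{|\gamma|=2n}\|1-W_\gamma\|_2^2 .
$$

Clearly $D_1=0$. Each plaquette is traversed by eight closed walks of length four, and the other such walks have trivial holonomy. Hence $D_2=8\delta$.

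To bound $D_n$, fix the sequence of steps of a closed walk of length $2n$. There are at most $16^n$ such sequences. Bring all horizontal steps to the front by $K\le n^2$ exchanges of an adjacent vertical and horizontal step. The resulting walk has trivial holonomy.

Each exchange multiplies the holonomy by a unitary conjugate of some $W_{p_k}^{\pm1}$. The plaquette $p_k$ lies in the smallest rectangle containing the walk, and hence in $\Lambda$. Its position relative to the starting point depends only on the sequence of steps. The triangle and Cauchy–Schwarz inequalities give

$$
\|1-W_\gamma\|_2^2\le K\sum_{k=1}^K\|1-W_{p_k}\|_2^2 .
$$

Summing over starting points and then over step sequences, we obtain $0\le D_n\le n^416^n\delta$.

For $\omega\ge400$ we have $16/\omega^2\le10^{-4}$, and therefore

$$
\begin{aligned}
\operatorname{Tr}\log\Big(1+\frac{H^2}{\omega^2}\Big)-\operatorname{Tr}\log\Big(1+\frac{H_0^2}{\omega^2}\Big)
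&=\sum_{n\ge2}\frac{(-1)^nD_n}{n\,\omega^{2n}}\\
&\ge\frac{4\delta}{\omega^4}-\delta\sum_{n\ge3}n^3\Big(\frac{16}{\omega^2}\Big)^n
\ \ge\ \frac{3\delta}{\omega^4}.
\end{aligned}
$$

In Eq. (2), use this estimate together with Eq. (15) for $H_0$ at the frequencies $\omega_j\ge400$. Use Eq. (15) for $H$ at the remaining frequencies. This proves Eq. (18) with

$$
c_\beta=\frac3\beta\sum_{\omega_j\ge400}\omega_j^{-4},
\qquad
c_\infty=\lim_{\beta\to\infty}c_\beta=\frac1{2\pi\cdot400^3}.
$$

For a periodic field with some $W_p\ne1$, the ratio $\delta/|\Lambda|$ has a positive limit along growing squares. This proves the last assertion. ∎

We have made no attempt to optimize $c_\beta$.

Both ends of the range of the free energy are now known for $r=1$. Lieb's theorem [3,4] says that on an even square torus, with hoppings of modulus one, $F_\beta$ is minimized by a field with flux π through every plaquette. Closing a square of side $L$ to a torus changes $F_\beta$ by $O(L)$. So the bulk free energy of any field lies between its values at flux π and at flux zero. For the ground state energy per site this interval is

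$$
-\Big\langle\sqrt{\cos^2k_1+\cos^2k_2}\Big\rangle\ \le\ e\ \le\ -\frac8{\pi^2},
\tag{19}
$$

or approximately $[-0.958,\,-0.811]$. In a uniform field the moments of the density of states are trigonometric polynomials in the flux, so the free energy is continuous in the flux. Uniform fields therefore attain every value in the interval.

*Hypercubic lattices.—* The lattice $\mathbb Z^d$ is not of the form $\Gamma_d$ when $d\ge3$, and the answer can change. Let $\Lambda_L$ be a cube of side $L$, and define

$$
m(d)=\inf\ \liminf_{L\to\infty}\frac{\operatorname{Tr}|H|}{r|\Lambda_L|},
$$

where the infimum runs over all $r$ and all magnetic fields on $\mathbb Z^d$. The highest bulk ground state energy is $-m(d)/2$.

In zero field the limit is $m_0(d)=\langle|\eta|\rangle$, with $\eta=2\sum_{j=1}^d\cos k_j$. By the central limit theorem, $m_0(d)\sim2\sqrt{d/\pi}\approx1.128\sqrt d$. We have just shown that $m(2)=m_0(2)$.

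**Proposition 2:** *For every $d\ge2$,*

$$
\big|m(d)-\sqrt d\,\big|\le\tfrac12 .
\tag{20}
$$

*Moreover, $m(d)<m_0(d)$ for every even $d\ge4$ and every odd $d\ge9$. In these dimensions some field with fluxes $0$ and $\pi$ raises the ground state energy.*

The lower bound below adapts the argument by which Latała and Oleszkiewicz [12] obtained the constant $1/\sqrt2$ in the Khinchin–Kahane inequality. It is written as a commutator sum rule, of the kind used in [13].

**Proof:** We begin with the lower bound. Let $X_j$ be the coordinate operators, and $V_j=i[H,X_j]$. Nearest neighbour hopping means that $\sum_j[X_j,[X_j,H]]=H$. Multiply this identity by $H|H|$ and take the trace in an eigenbasis of $H$:

$$
\operatorname{Tr}|H|^3=\sum_j\sum_{a,b}\big(\lambda_a|\lambda_a|-\lambda_b|\lambda_b|\big)(\lambda_a-\lambda_b)\,|(X_j)_{ab}|^2 .
$$

Since $(x|x|-y|y|)(x-y)\le(|x|+|y|)(x-y)^2$, it follows that

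$$
\operatorname{Tr}|H|^3\le2\operatorname{Tr}\Big(|H|\sum_jV_j^2\Big).
\tag{21}
$$

Let $S_j$ be the part of $H$ that hops by $+e_j$. Then $\sum_jV_j^2=D-T$, where

$$
D=\sum_j(S_jS_j^*+S_j^*S_j)\le2d,
\qquad
T=\sum_j\big(S_j^2+S_j^{*2}\big).
$$

Write $\tau$ for the normalized trace and $\mu=\tau|H|$. Counting nonzero blocks gives $\tau H^2\le2d$ and $\tau T^2\le2d$. Hence $|\tau(|H|T)|\le2d$, and Eq. (21) gives $\tau|H|^3\le4d(\mu+1)$. By Cauchy–Schwarz,

$$
(\tau H^2)^2\le\mu\,\tau|H|^3\le4d\,\mu(\mu+1).
$$

As $L\to\infty$, $\tau H^2\to2d$. Therefore $m(m+1)\ge d$, which implies $m(d)\ge\sqrt d-\frac12$.

For the upper bound, consider first the field on $\mathbb Z^n$ with phase $(-1)^{x_1+\dots+x_{j-1}}$ on the bond from $x$ to $x+e_j$. It has flux π through every plaquette. Its hoppings in different directions anticommute, so the square of its Hamiltonian has the symbol $R^2=\sum_{j=1}^n4\cos^2k_j$. By bipartite symmetry, the spectral measure at each site is the law of $\pm R$, with an independent fair sign.

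Now split $d=d_1+d_2$, with $d_1=\lceil d/2\rceil$. Put this field on each of the two factors, and take $H=H^{(1)}\otimes1+1\otimes H^{(2)}$. The density of states is the law of $\pm R_1\pm R_2$, with all variables independent. Averaging over the signs gives

$$
m(d)\le\big\langle\max(R_1,R_2)\big\rangle .
$$

We have $\langle R_1^2+R_2^2\rangle=2d$, and $R_1^2-R_2^2$ has the law of $\eta+2(d_1-d_2)$. Consequently

$$
m(d)^2\le\big\langle\max(R_1^2,R_2^2)\big\rangle
=d+\tfrac12\big\langle|\eta+2(d_1-d_2)|\big\rangle
\le d+\tfrac12\sqrt{2d+4}.
\tag{22}
$$

For $d\ge2$ the last expression is at most $d+\sqrt d$. This proves Eq. (20).

It remains to compare with $m_0$. Rotation invariance gives

$$
m_0(d)=\frac4\pi\,w_d,
\qquad
w_d=\Big\langle\Big|\sum_{j=1}^de^{ik_j}\Big|\Big\rangle .
$$

We use two known facts. Sawa's sharp Khinchin inequality [14] gives $w_d\ge\frac12\sqrt{\pi d}$, so that $m_0^2\ge4d/\pi$. The mean distance of the four-step planar walk is $w_4=1.79909\ldots$ [15], so that $m_0(4)>2.29$.

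For $d\ge9$ we have $d+\frac12\sqrt{2d+4}<4d/\pi$, and Eq. (22) gives $m<m_0$.

For even $d$, Eq. (22) says that $m^2\le d+m_0/2$. It is therefore enough that $m_0^2-m_0/2>d$. For $d\ge6$ this follows from $4d/\pi-\sqrt{d/\pi}>d$. For $d=4$ it follows from $2.29^2-1.145>4$. ∎

Proposition 2 does not decide whether zero flux is the worst field on $\mathbb Z^d$ for $d=3,5,7$. The simple cubic lattice is the most interesting of these cases. All our results concern free fermions at half filling; at other chemical potentials Eq. (2) involves complex frequencies, to which the Lemma does not apply.
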